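\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Ok}{\mathcal O}
\newcommand{\ee}{\mathfrak e}
\newcommand{\re}{\mathrm{re}}
\newcommand{\Nm}{\mathrm N}

\begin{document}

\title[Automorphic correction in rank $2$]{Automorphic correction of all rank $2$ hyperbolic Kac-Moody algebras by Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hy(a,b)$, $ab>4$, be the hyperbolic Kac-Moody algebra with Cartan matrix $\begin{pmatrix}2&-a\\-b&2\end{pmatrix}$. We prove that every $\Hy(a,b)$ has an automorphic correction whose denominator function is a holomorphic Hilbert modular form given by a Borcherds product. This was known for $a=b\in\{3,4,5,6,11,66\}$. For all $a=b$ we give an explicit correction with non-negative root multiplicities, of weight $12$ when $a\ge7$. We also prove that the grading lattice of any correction by a Borcherds product contains $24$ times the Weyl vector, so that it can be the root lattice for only finitely many $(a,b)$. Finally, we determine the asymptotics of the root multiplicities.
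\end{abstract}

\maketitle

\section*{Introduction}

For positive integers $a,b$, let $\Hy(a,b)$ be the Kac-Moody algebra with Cartan matrix $\begin{pmatrix}2&-a\\-b&2\end{pmatrix}$, and put $\Hy(a)=\Hy(a,a)$. It is finite-dimensional if $ab<4$. If $ab=4$ it is affine, and its denominator function is a Jacobi form. In the hyperbolic range $ab>4$, Lepowsky and Moody \cite{LM} related the root system to the cusps of Hilbert modular surfaces. Building on work of Borcherds \cite{Bor-90,Bor-92}, Gritsenko and Nikulin \cite{GN-97,GN-02} proposed to add imaginary simple roots to a hyperbolic algebra so that the denominator function becomes automorphic. The result is called an automorphic correction. It is most useful when the automorphic form is a Borcherds product, for then the root multiplicities are Fourier coefficients of a modular form in one variable.

Kim and Lee \cite{KL} found such corrections for $\Hy(3)$, $\Hy(11)$ and $\Hy(66)$, using the Borcherds products of Bruinier and Bundschuh \cite{BB}. The last case depended on an integrality hypothesis. They also expected an extension to non-symmetric algebras. Kim, Lee and Zhang \cite{KLZ} verified the hypothesis and added $\Hy(4)$, $\Hy(5)$ and $\Hy(6)$. All six corrections are lifts of a weight $0$ form $q^{-1}+O(1)$. It is shown in \cite[Lemma 2.3]{KLZ} that this form does not exist once the field discriminant exceeds $21$, and the remaining algebras were left open there. We know of no later examples.

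In this paper we settle the problem for all $(a,b)$. In Section 5.2 we show that every hyperbolic $\Hy(a,b)$ is corrected by a holomorphic Borcherds product, graded by the weight lattice (Theorem \ref{main}). For $\Hy(a)$ we obtain a closed formula, and also a correction graded by the smaller lattice generated by the roots and the Weyl vector $\rho$ (Theorem \ref{sym}).

The real roots of a Borcherds product account for only part of its divisor. So we prescribe only the polar terms of the input form that are visible at the cusp. The difficulty is that each real root must have multiplicity exactly one, which linear algebra over $\Q$ does not give. In Section 5.1 we embed the coroot lattice in a Lorentzian lattice of rank $3$ or $4$, restrict an explicit Jacobi form, and find the visible terms by descent. In Section 4.2 we remove the poles of the resulting product without changing these terms.

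Several tools come from earlier work. Restriction of input forms goes back to Borcherds \cite{Bor-95}, and we use it as formulated by Ma \cite{Ma}. Gritsenko and Nikulin used Jacobi forms as inputs in \cite{GN-98}, and used quasi-pullbacks of Borcherds' form $\Phi_{12}$ to correct algebras of rank at least $3$ in \cite{GN-18}. Our explicit correction of $\Hy(a)$ is such a quasi-pullback, along two of Conway's simple roots \cite{Co}. Section 4.2 is close in spirit to \cite[Section 4]{BBK} and \cite{Br}, where Borcherds products with divisors supported in a given infinite set are constructed.

In Section 5.3 we show that some enlargement of the root lattice is unavoidable. If a correction is a Borcherds product, then its lattice contains $24\rho$ (Theorem \ref{24}), and the constant $24$ is best possible. Without the product condition, the root lattice can always be used (Proposition \ref{eis}). In Section 6 we obtain asymptotics for the root multiplicities (Theorem \ref{last}).

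We use the definition of automorphic correction in \cite{KL,KLZ}. It does not include the additional condition of reflectivity studied in \cite{GN-02}, and we do not claim that our forms are reflective. We also do not prove the converse of Theorem \ref{24}.

\section{Rank Two Hyperbolic Kac-Moody Algebras}\label{hyperbolic}

In this section we set up the root system; see \cite{Kac} for the general theory. Assume that $ab>4$ and put $D=ab(ab-4)$. We identify the Cartan subalgebra $\mathfrak h$ with $\mathfrak h^*$ by the invariant form for which the simple coroots $h_i$ and simple roots $\alpha_i$ satisfy
\[
(h_1,h_1)=2a,\quad (h_2,h_2)=2b,\quad (h_1,h_2)=-ab,\qquad \alpha_1=h_1/a,\quad \alpha_2=h_2/b .
\]
The coroot lattice $Q^\vee=\Z h_1+\Z h_2$ is even, of signature $(1,1)$ and determinant $-D$. Its dual is the weight lattice $P$, which contains the root lattice $Q=\Z\alpha_1+\Z\alpha_2$. The Weyl group $W$ is generated by the reflections $r_i\lambda=\lambda-(\lambda,h_i)\alpha_i$. The set of real roots is the disjoint union $\Delta_\re=W\alpha_1\cup W\alpha_2$, and $\Delta^+_\re$ denotes the positive ones.

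We call $\lambda$ \emph{spacelike} if $(\lambda,\lambda)>0$. With $p_i=(\lambda,h_i)$ we have
\[
(\lambda,\lambda)=-\tfrac2D\,(bp_1^2+abp_1p_2+ap_2^2).
\]
Therefore
\begin{equation}\label{sign}
\lambda\text{ spacelike}\quad\Longrightarrow\quad p_1p_2<0 .
\end{equation}
The Weyl vector is defined by $(\rho,h_1)=(\rho,h_2)=-1$, that is,
\begin{equation}\label{rho}
\rho=\frac{(a+2)\alpha_1+(b+2)\alpha_2}{ab-4}.
\end{equation}
Let $V^+$ be the component of $\{\beta\in\mathfrak h^*_\R:(\beta,\beta)<0\}$ that contains $\rho$. The chamber
\[
\mathcal M=\{\beta\in V^+:(\beta,h_1)\le0,\ (\beta,h_2)\le0\}
\]
is a fundamental domain for $W$ on $V^+$.

Since $D=(ab-2)^2-4$ is not a square, $F=\Q(\sqrt D)$ is a real quadratic field. Let $\Ok$ be its ring of integers and $\Nm(\nu)=\nu\bar\nu$ its norm. We identify $\mathfrak h^*_\Q$ with $F$ so that
\begin{equation}\label{kappa}
\rho=1,\qquad (\nu,\nu)=-2\kappa\,\Nm(\nu)\quad\text{for some }\kappa\in\Q_{>0}.
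\end{equation}
Then $V^+\cap F$ consists of the totally positive elements, and $\mathfrak h^*_\Q$ has no non-zero isotropic vector.

\begin{Lem}\label{sub}
Let $a\ge3$, and let $\alpha_i$, $W$ and $P$ belong to $\Hy(1,a+2)$.
\begin{enumerate}
\item The orbit $W\alpha_1$ is a system of real roots of type $\Hy(a)$, with simple roots $\alpha_1$ and $r_2\alpha_1$. Its weight lattice is $P$.
\item The orbit $W\alpha_2$ is a system of real roots of type $\Hy(a)$, with simple roots $\alpha_2$ and $r_1\alpha_2$. Its roots and its Weyl vector generate $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
We compute $(r_2\alpha_1,h_1)=(r_1\alpha_2,h_2)=-a$. In each case the two roots have equal length, their reflections generate a subgroup of index $2$ in $W$, and an element of the other coset interchanges them. In (1) the coroots $h_1$ and $r_2h_1=h_1+h_2$ generate $Q^\vee$. In (2) the Weyl vector has $(p_1,p_2)=(0,-1)$ and $\alpha_2$ has $(p_1,p_2)=(-1,2)$. These two vectors generate $P$.
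\end{proof}

\section{Modular Forms on $O(2,2)$ as Hilbert Modular Forms}\label{O22}

In this section we recall the dictionary of \cite[Section 2]{KL}. Let $U=\Z e_1+\Z e_2$ with $(e_i,e_i)=0$ and $(e_1,e_2)=-1$, and let $V=(U\otimes\Q)\oplus\mathfrak h^*_\Q$. The symmetric domain of $V$ is identified with $\Omega=\mathfrak h^*_\R+iV^+$ by
\[
z\mapsto[\tfrac12(z,z)e_1+e_2+z].
\]
A \emph{modular form} on $\Omega$ will mean a holomorphic modular form of weight in $\frac12\Z$, with a multiplier system of finite order, for a subgroup of finite index in $O^+(L)$. Here $L$ is any lattice in $V$, and its choice does not matter.

The two real embeddings of $F$ identify $\Omega$ with the product $\mathbb H^2$ of two upper half planes. We send
\[
s_1e_1+s_2e_2+\nu\longmapsto X=\begin{pmatrix}-s_1/\kappa&\nu\\ \bar\nu&s_2\end{pmatrix}.
\]
The norm of this vector is $2\kappa\det X$, so $SL_2(F)$ acts isometrically on $V$ by $X\mapsto gX\bar g^{\,t}$. The induced action on $\mathbb H^2$ is the usual one. Thus modular forms on $\Omega$ are Hilbert modular forms for $F$.

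We write $e(x)=e^{2\pi ix}$, and $E^\nu=e(-(\nu,z))$ for $\nu\in\mathfrak h^*_\Q$.

\section{Automorphic Correction}\label{correction}

In this section we specialize the definition of \cite{GN-02}, as stated in \cite[Section 3]{KL}, to $\Hy(a,b)$. The lattices $M$ that have $\alpha_1$ and $\alpha_2$ as roots are exactly those with $Q\subset M\subset P$. A modular form $\Phi$ on $\Omega$ is an \emph{automorphic correction of $\Hy(a,b)$ with lattice $M$} if
\begin{equation}\label{corr}
\Phi(z)=\sum_{w\in W}\det(w)\Big(E^{w\rho}-\sum_{\nu\in M\cap\mathcal M}m(\nu)E^{w(\rho+\nu)}\Big),\qquad m(\nu)\in\Z .
\end{equation}
By \cite{GN-02}, $\Phi$ is then the denominator function of an $M$-graded generalized Kac-Moody superalgebra $\widetilde\Hy$ containing $\Hy(a,b)$. The denominator identity reads
\[
\Phi=E^\rho\prod_{\alpha>0}(1-E^\alpha)^{\mathrm{mult}(\alpha)},
\]
where $\mathrm{mult}(\alpha)$ is the even dimension minus the odd dimension of the root space.

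In \cite{GN-02,KL} the form on $M$ is required to be integral. This is only a normalization. Write $M(t)$ for $M$ with the form multiplied by $t\in\Q_{>0}$. The map $e_1\mapsto te_1$, $e_2\mapsto e_2$, $\nu\mapsto t\nu$ is a rational similitude from $(U\oplus M(t))\otimes\Q$ to $V$, and it induces $z\mapsto tz$. Hence $\Phi(tz)$ is a modular form for $U\oplus M(t)$, and it has the expansion \eqref{corr} with respect to the rescaled form. We may therefore rescale the form on $\mathfrak h^*_\Q$ freely.

The following criterion is the argument used for the main theorem of \cite{KL}.

\begin{Lem}\label{crit}
Let $\Phi=\sum_{\mu\in\rho+M}B(\mu)E^\mu$ be a modular form with $B(\mu)\in\Z$, $B(\rho)=1$ and $B(w\mu)=\det(w)B(\mu)$ for all $w\in W$. Then $\Phi$ is an automorphic correction with lattice $M$.
\end{Lem}

\begin{proof}
Suppose that $B(\mu)\ne0$. Then no reflection fixes $\mu$, and so $\mu\in V^+$ by the Koecher principle. Hence $\mu=w\mu_0$ for a unique $w$ and a unique $\mu_0$ in the interior of $\mathcal M$. Since $\mu_0\in P$, we have $(\mu_0,h_i)\le-1$. Thus $\mu_0-\rho$ is zero or lies in $M\cap\mathcal M$. Put $m(\nu)=-B(\rho+\nu)$.
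\end{proof}

\section{Hilbert Modular Forms as Borcherds Products}\label{products}

In this section $K$ is an even lattice spanning $\mathfrak h^*_\Q$, where the form may have been rescaled. The main example is $K=Q^\vee$. Dual lattices are marked by a prime.

\subsection{Weakly holomorphic modular forms}\label{weakly}

For an even lattice $S$, let $A_k(S)$ be the space of weakly holomorphic modular forms of weight $k$ for the Weil representation of $S(-1)$. Its elements have expansions
\[
f=\sum_{\gamma\in S'/S}f_\gamma\ee_\gamma,\qquad f_\gamma=\sum_{n\in-\frac12(\gamma,\gamma)+\Z}c_f(\gamma,n)q^n,\qquad q=e(\tau).
\]
The terms with $n<0$ form the \emph{principal part}. We call $f$ \emph{integral} if all its coefficients are integers. For $x\in S'$ we abbreviate
\[
c_f(x)=c_f\big(x+S,-\tfrac12(x,x)\big).
\]

Suppose that $K\subset S$, and that $T=K^\perp\cap S$ is positive definite of rank $r$. Let $\pi:S'\to K'$ be the orthogonal projection. Given $\tilde f\in A_{-r/2}(S)$, view it as a form for the sublattice $K\oplus T$ and pair it with the theta series of $T$. By \cite[Sections 2.2 and 3.1]{Ma} the result is a form $f\in A_0(K)$. Explicitly,
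\begin{equation}\label{contract}
f_{\lambda+K}=\sum_{\substack{x\in S'\\ \pi(x)=\lambda}}q^{(x-\lambda,x-\lambda)/2}\,\tilde f_{x+S},
\qquad\text{so that}\qquad
c_f(\lambda)=\sum_{\substack{x\in S'\\ \pi(x)=\lambda}}c_{\tilde f}(x).
\end{equation}
If $\tilde f$ is integral, so is $f$. An isometry of $S$ that preserves $K$ and $\tilde f$ also preserves $f$.

We will obtain $\tilde f$ from a Jacobi form. Let $\Lambda$ be an even positive definite lattice of rank $r$. Let $\phi$ be a weakly holomorphic Jacobi form of weight $0$ and index $\Lambda$, with Fourier coefficients $c_\phi(k,\ell)$ for $k\in\Z$ and $\ell\in\Lambda'$. Put
\[
S=\Z\xi_1\oplus\Z\xi_2\oplus\Lambda,\qquad (\xi_i,\xi_i)=0,\quad(\xi_1,\xi_2)=-1,\quad \xi_i\perp\Lambda.
\]
The theta decomposition of $\phi$ gives $\tilde f\in A_{-r/2}(S)$ with
\begin{equation}\label{jac}
c_{\tilde f}(m\xi_1+n\xi_2+\ell)=c_\phi(mn,\ell).
\end{equation}

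\subsection{Positivity of the principal part}\label{positivity}

Consider pairs $(\gamma,m)$ with $\gamma\in K'/K$ and $0<m\in\frac12(\gamma,\gamma)+\Z$. We call a pair \emph{visible} if $m=\frac12(\lambda,\lambda)$ for some $\lambda\in\gamma$, and \emph{invisible} otherwise. For $f\in A_0(K)$, the numbers $c_f(\lambda)$ with $\lambda$ spacelike are exactly the polar coefficients $c_f(\gamma,-m)$ at visible pairs.

Let $N$ be the level of $K$. We call a prime $p$ \emph{good} if it is inert in $F$ and $\mathrm{ord}_p(N)=\mathrm{ord}_p(\kappa)=0$. Norms have even order at an inert prime, so \eqref{kappa} gives
\begin{equation}\label{good}
p\text{ good and }\mathrm{ord}_p(m)=1\quad\Longrightarrow\quad(\gamma,m)\text{ is invisible}.
\end{equation}

Let $\mathcal S$ be the space of cusp forms $g=\sum d_g(\gamma,m)q^m\ee_\gamma$ of weight $2$ for the Weil representation of $K$. We need two known results.
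\begin{enumerate}
\item A finite sum $\sum c(\gamma,-m)q^{-m}\ee_\gamma$ that is invariant under $\gamma\mapsto-\gamma$ is the principal part of a form in $A_0(K)$ if and only if $\sum c(\gamma,-m)d_g(\gamma,m)=0$ for all $g\in\mathcal S$ \cite[Theorem 3.1]{Bor-99}.
\item The spaces $\mathcal S$ and $A_0(K)$ have bases of integral forms (\cite[Theorem 5.6]{McG}; see also \cite[Section 2]{Br}).
\end{enumerate}

\begin{Lem}\label{cusp}
If $g\in\mathcal S$ has $d_g(\gamma,m)\ge0$ at every invisible pair, then $g=0$.
\end{Lem}

\begin{proof}
Fix $\gamma$. The function $G(\tau)=g_\gamma(N\tau)=\sum d(n)q^n$ is a cusp form of weight $2$ for $\Gamma_1(N^2)$. Let $p$ be good, and let $G_p$ be the subseries of $G$ over those $n$ with $\mathrm{ord}_p(n)=1$. By \eqref{good} its coefficients are non-negative, so $G_p(iy)$ is non-negative and does not decrease as $y\to0^+$. But $G_p$ is a linear combination of the translates $G(\tau+j/p^2)$, so $G_p(iy)\to0$. Hence $G_p=0$.

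For $p\nmid n$, the $n$-th coefficient of the Hecke transform $T_pG$ is $d(pn)=0$. So $T_pG$ is a power series in $q^p$. A form of positive weight and level prime to $p$ with this property is zero \cite[Section 4.6]{Mi}. Thus $G$ lies in the common kernel of the $T_p$ for good $p$.

If this kernel is non-zero, it contains an eigenform for the diamond operators and the Hecke operators prime to $N$. The associated newform has eigenvalue $0$ at all but finitely many primes inert in $F$. It therefore equals its twist by the quadratic character of $F$. In weight at least $2$ this can happen only for an imaginary quadratic field \cite[Section 4]{Ri}, whereas $F$ is real. Hence $G=0$.
\end{proof}

\begin{Prop}\label{clear}
Let $f\in A_0(K)$ be integral, with $c_f(\lambda)\ge0$ for all spacelike $\lambda\in K'$. For every sufficiently large good prime $p$ there is an integral, $O(K)$-invariant $h\in A_0(K)$ such that:
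\begin{enumerate}
\item $c_h(\lambda)=0$ for all spacelike $\lambda\in K'$;
\item the principal part of $f+h$ has non-negative coefficients;
\item this principal part consists of $Cq^{-p}\ee_0$, with $C>0$, and poles of smaller order.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal S_\R$ be the space of forms in $\mathcal S$ with real coefficients. By Lemma \ref{cusp}, each non-zero $g\in\mathcal S_\R$ has a negative coefficient at some invisible pair. Since the unit sphere is compact, these pairs can be chosen from a finite set $\Sigma$. By Farkas' lemma, every rational linear functional on $\mathcal S_\R$ is then a non-negative rational combination of the functionals $g\mapsto d_g(\sigma)$, $\sigma\in\Sigma$.

Let $\sigma_0$ be any invisible pair. We obtain a relation
\[
d_g(\sigma_0)+\sum_{\sigma\in\Sigma}x_\sigma d_g(\sigma)=0\quad\text{for all }g\in\mathcal S,\qquad x_\sigma\in\Q_{\ge0}.
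\]
Sum it over the finite image of $O(K)$ in $O(K'/K)$, which contains $-1$ and permutes the invisible pairs. Now apply the two results quoted above, average over the same group, and clear denominators. This gives an integral, $O(K)$-invariant form $h_{\sigma_0}\in A_0(K)$. Its principal part is non-negative, is positive at $\sigma_0$, and is supported on the $O(K)$-orbits of $\sigma_0$ and $\Sigma$.

The form $f$ has finitely many negative polar coefficients, all at invisible pairs $\sigma_0$. Let $h'$ be a sum of multiples of the corresponding $h_{\sigma_0}$, large enough to remove them. Let $p$ be a good prime that exceeds the pole order of $f+h'$ and every $m$ occurring in $\Sigma$. The pair $(0,p)$ is invisible by \eqref{good}, and we take $h=h'+h_{(0,p)}$.
\end{proof}

\subsection{Borcherds lifts}

We state Borcherds' theorem for the lattice $L=U\oplus K$, noting that $A_0(L)=A_0(K)$. The Weyl chambers of $f\in A_0(K)$ are the components of the complement in $V^+$ of the lines $\lambda^\perp$ with $\lambda$ spacelike and $c_f(\lambda)\neq0$.

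\begin{Thm}[{\cite[Theorem 13.3]{Bor-98}, \cite{Bor-99}}]\label{borcherds}
Let $f\in A_0(K)$ be integral. There is a meromorphic modular form $\Psi_f$ of weight $c_f(0)/2$, with a multiplier system of finite order, for the stabilizer of $f$ in $O^+(L)$. It is holomorphic if the principal part of $f$ is non-negative. For a Weyl chamber $\mathcal W$ of $f$ there is a vector $\rho_f$ such that, near the cusp and up to a constant factor,
\[
\Psi_f=E^{\rho_f}\prod_{\lambda\in K',\ (\lambda,\mathcal W)<0}(1-E^\lambda)^{c_f(\lambda)}.
\]
\end{Thm}

\begin{Prop}\label{lift}
Assume that $Q\subset K'\subset P$. Let $f\in A_0(K)$ be integral and $W$-invariant, with non-negative principal part. Suppose that $c_f(\lambda)=1$ for $\lambda\in\Delta_\re$, and that $c_f(\lambda)=0$ for all other spacelike $\lambda\in K'$. Then, after normalizing the constant,
\begin{equation}\label{product}
\Psi_f=E^\rho\prod_{\alpha\in\Delta^+_\re}(1-E^\alpha)\prod_{\nu\in K'\cap V^+}(1-E^\nu)^{c_f(\nu)},
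\end{equation}
and $\Psi_f$ is an automorphic correction of $\Hy(a,b)$ with lattice $K'$.
\end{Prop}

\begin{proof}
The interior of $\mathcal M$ is a Weyl chamber of $f$. So Theorem \ref{borcherds} gives \eqref{product} with some $\rho_f$ in place of $\rho$. The first product converges on all of $\Omega$. Since $c_f(\gamma,n)=e^{O(\sqrt n)}$, the second converges whenever $|(\operatorname{Im}z,\operatorname{Im}z)|$ is large, which is a $W$-stable condition.

The reflection $r_i$ permutes the factors with $\nu\in V^+$, permutes $\Delta^+_\re\setminus\{\alpha_i\}$, and sends $\alpha_i$ to $-\alpha_i$. Hence
\[
\Psi_f(r_iz)=-E^{\,r_i\rho_f-\rho_f-\alpha_i}\,\Psi_f(z).
\]
On the other hand $r_i$ fixes $f$ and $U$, so it multiplies $\Psi_f$ by a constant. Therefore $r_i\rho_f=\rho_f+\alpha_i$ for $i=1,2$. This means that $\rho_f=\rho$, and it follows that $\Psi_f(wz)=\det(w)\Psi_f(z)$. Expanding \eqref{product} gives integer coefficients supported on $\rho+K'$, with coefficient $1$ at $\rho$. Now apply Lemma \ref{crit}.
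\end{proof}

\section{Construction of the Corrections}\label{construction}

In this section we produce the input forms, prove the main theorem, and study which lattices $M$ can occur.

\subsection{Embeddings of the coroot lattice}

\begin{Prop}\label{input}
For $i=1,2$ there is an integral, $W$-invariant form $f_i\in A_0(Q^\vee)$ such that, for spacelike $\lambda\in P$,
\[
c_{f_i}(\lambda)=\begin{cases}1,&\text{if }\lambda\in W\alpha_i,\\0,&\text{otherwise.}\end{cases}
\]
\end{Prop}

\begin{proof}
By interchanging $a$ and $b$ we may assume that $i=1$. We choose $\Lambda$, an integral Jacobi form $\phi$, and an embedding of $Q^\vee$ in $S=\Z\xi_1\oplus\Z\xi_2\oplus\Lambda$. We then define $\tilde f$ by \eqref{jac} and $f_1$ by \eqref{contract}. Let $W$ act on $S\otimes\Q$ by $r_jx=x-p_j\alpha_j$, where $p_j=(x,h_j)$. This action commutes with $\pi$. Put
\[
X=\{x\in S':\ c_{\tilde f}(x)\ne0,\ \pi(x)\text{ is spacelike}\}.
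\]
By \eqref{contract} it suffices to check that $W$ preserves $S$ and $\tilde f$, that $c_{\tilde f}(\alpha_1)=1$, and that $X\subset W\alpha_1$. Once the first point is known, $X$ is stable under $\pm W$. Note also that $-\alpha_1\in W\alpha_1$, and that $p_1p_2<0$ on $X$ by \eqref{sign}.

\medskip
\emph{Case 1: $a\ge2$.} Let $\Lambda=\Z v_1\oplus\Z v_2$ be an orthogonal sum with $(v_1,v_1)=2a$ and $(v_2,v_2)=2b$. We embed $Q^\vee$ by
\[
h_1=v_1+a\xi_2,\qquad h_2=v_2+b\xi_1 .
\]
Realize $E_8$ in the usual coordinates, so that it contains $D_4\oplus D_4$. By the four squares theorem there are vectors $u_1$ in the first summand and $u_2$ in the second, with $(u_1,u_1)=2a-4$ and $(u_2,u_2)=2b$. Let $\phi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ be the integral weak Jacobi form of weight $-2$ and index $1$ \cite[Section 9]{EZ}. With $\zeta_j=e(\mathfrak z_j)$, define
\begin{align*}
\phi(\tau,\mathfrak z_1v_1+\mathfrak z_2v_2)&=\phi_{-2,1}(\tau,\mathfrak z_1)^2\sum_{y\in E_8}q^{(y,y)/2}\zeta_1^{(y,u_1)}\zeta_2^{(y,u_2)}\\
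&=\zeta_1^2-4\zeta_1+6-4\zeta_1^{-1}+\zeta_1^{-2}+O(q).
\end{align*}
This is a weak Jacobi form of weight $0$ and index $\Lambda$. It is even in each $\mathfrak z_j$ separately, because changing the signs of four coordinates is an automorphism of $E_8$.

Write $x=m\xi_1+n\xi_2+\ell\in S'$ as $(m,n,l_1,l_2)\in\Z^4$, where $l_j=(\ell,v_j)$. Then $p_1=l_1-am$ and $p_2=l_2-bn$, and
\[
r_1x=(m,\ n-p_1,\ 2am-l_1,\ l_2),\qquad r_2x=(m-p_2,\ n,\ l_1,\ 2bn-l_2).
\]
So $r_j$ preserves $S'$, and hence $S$. On $S'/S=\Z/2a\oplus\Z/2b$ it changes the sign of the $j$-th coordinate, so it preserves $\tilde f$. We have $\alpha_1=(0,1,2,0)$, and therefore $c_{\tilde f}(\alpha_1)=1$.

Every $x\in X$ has $mn\ge0$, because $\phi$ has no negative powers of $q$. In a given $\pm W$-orbit in $X$, choose $x$ with $|m|+|n|$ minimal and $m,n\ge0$. Suppose that $m,n>0$. One of $p_1,p_2$ is positive. If $p_1>0$, then $r_1x\in X$ gives $m(n-p_1)\ge0$. So $0\le n-p_1<n$, contrary to minimality. The case $p_2>0$ is the same.

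Hence $mn=0$, and the $q^0$-term of $\phi$ shows that $l_2=0$ and $|l_1|\le2$. Since $p_2=-bn\ne0$, we get $n>0$ and $m=0$. Then $l_1=p_1>0$. For $r_1x=(0,n-l_1,-l_1,0)$ the two inner products with $h_1,h_2$ are $-l_1$ and $-b(n-l_1)$. They must have opposite signs, so $0<n<l_1\le2$. Thus $x=(0,1,2,0)=\alpha_1$.

\medskip
\emph{Case 2: $a=1$, so that $b\ge5$.} Let $\Lambda=\Z v$ with $(v,v)=2b$. We embed $Q^\vee$ by
\[
h_1=\xi_2-\xi_1,\qquad h_2=v+b\xi_1 .
\]
The Leech lattice $\Lambda_{24}$ has primitive vectors of every even norm at least $4$, and no vector of norm $2$. Choose a primitive $u\in\Lambda_{24}$ with $(u,u)=2b$, and put
\[
\phi=\eta(\tau)^{-24}\sum_{y\in\Lambda_{24}}q^{(y,y)/2}\zeta^{(y,u)}=q^{-1}+24+O(q).
\]
This form has weight $0$ and index $\Lambda$, and it is invariant under $\zeta\mapsto\zeta^{-1}$. Write $x=(m,n,l)$ with $l=(\ell,v)$. Then $p_1=n-m$ and $p_2=l-bn$, and
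\[
r_1x=(n,m,l),\qquad r_2x=(m-p_2,\ n,\ 2bn-l).
\]
Again $W$ preserves $S$ and $\tilde f$. We have $\alpha_1=(-1,1,0)$ and $c_{\tilde f}(\alpha_1)=1$.

Let $x\in X$. If $mn<0$, the expansion of $\phi$ forces $x=\pm\alpha_1$. If $mn=0$, it forces $l=0$. Then $(\pi x,\pi x)\le(x,x)=0$, which is impossible. So in a $\pm W$-orbit in $X$ other than $W\alpha_1$, every element would have $mn>0$. Choose $x$ in such an orbit with $m\ge n>0$ and $m+n$ minimal. Then $p_1\le0$, so $p_2>0$. Now $r_2x$ has $0<m-p_2<m$, which contradicts minimality.
\end{proof}

\subsection{Automorphic correction of $\Hy(a,b)$}

We can now prove the main theorem.

\begin{Thm}\label{main}
Let $a,b$ be positive integers with $ab>4$. There is an integral form $f\in A_0(Q^\vee)$ whose Borcherds lift
\[
\Phi=E^\rho\prod_{\alpha\in\Delta^+_\re}(1-E^\alpha)\prod_{\nu\in P\cap V^+}(1-E^\nu)^{c_f(\nu)}
\]
is a holomorphic Hilbert modular form for $\Q(\sqrt{ab(ab-4)})$, and is an automorphic correction of $\Hy(a,b)$ with lattice $P$. Thus $\Hy(a,b)$ lies in a generalized Kac-Moody superalgebra $\widetilde\Hy$ with denominator function $\Phi$, in which $\nu\in P\cap V^+$ has multiplicity $c_f(\nu)$.
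\end{Thm}

\begin{proof}
Take $f_1,f_2$ from Proposition \ref{input}. Apply Proposition \ref{clear} to $f_1+f_2$, and put $f=f_1+f_2+h$. This form satisfies the hypotheses of Proposition \ref{lift} with $K=Q^\vee$.
\end{proof}

Only $h$ is not given by a formula. It comes from a finite system of linear inequalities. For the symmetric algebras we can either dispense with $h$ or use a smaller lattice. Let $II_{25,1}=\Z\xi_1\oplus\Z\xi_2\oplus\Lambda_{24}$, and define $p_{24}$ by $\eta(\tau)^{-24}=\sum_n p_{24}(n+1)q^n$.

\begin{Thm}\label{sym}
Let $a\ge3$.
\begin{enumerate}
\item Let $u\in\Lambda_{24}$ be primitive of norm $2(a+2)$. Take
\[
\xi_2-\xi_1\qquad\text{and}\qquad u+(a+1)\xi_1+\xi_2
\]
as the simple roots of $\Hy(a)$, and let $\pi:II_{25,1}\to P$ be the orthogonal projection. Then $\Hy(a)$ is corrected by a Borcherds product with lattice $P$ and root multiplicities
\[
\mathrm{mult}(\nu)=\sum_{x\in II_{25,1},\ \pi(x)=\nu}p_{24}\big(1-\tfrac12(x,x)\big)\ \ge0 .
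\]
If $a\ge7$, its weight is $12$.
\item The algebra $\Hy(a)$ is also corrected by a Borcherds product with lattice $Q+\Z\rho$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $b=a+2$. Let $K$ be the coroot lattice of $\Hy(1,b)$, and let $f_1,f_2\in A_0(K)$ be given by Proposition \ref{input}.

(1) The form $f_1$ comes from Case 2, where $\phi$ has non-negative coefficients. So $f_1$ has non-negative coefficients too. By Lemma \ref{sub}(1), Proposition \ref{lift} applies to $f_1$ and $\Hy(a)$. Identifying $v$ with $u$, the simple roots $h_1$ and $h_1+h_2$ are the vectors in the statement. The formula for the multiplicities follows from \eqref{contract} and \eqref{jac}.

Suppose that $x=m\xi_1+n\xi_2+y\in II_{25,1}$ has $\pi(x)=0$. Then $m=n$ and $(y,u)=bn$, so $(x,x)\ge(b/2-2)n^2$ by the Cauchy-Schwarz inequality. If $b>8$, then $(x,x)\le2$ forces $n=0$, and then $y=0$. Hence $c_{f_1}(0)=p_{24}(1)=24$.

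(2) Apply Proposition \ref{clear} to $f_2$. Then use Lemma \ref{sub}(2) and Proposition \ref{lift}.
\end{proof}

\subsection{The choice of the lattice}

If one does not ask for a Borcherds product, there is no restriction on $M$.

\begin{Prop}\label{eis}
Every $\Hy(a,b)$ with $ab>4$ has an automorphic correction with lattice $Q$.
\end{Prop}

\begin{proof}
Under \eqref{kappa}, $r_1r_2$ is multiplication by a totally positive unit $\epsilon\ne1$. By Chevalley's theorem \cite{Ch}, there is $N>1$ with $N\Ok\subset Q$ such that every unit in $1+N\Ok$ is a power of $\epsilon$. Let $W_N\subset W$ be the group of these units, which has finite index.

If $w\rho\in1+N\Ok$, then $w\rho$ is an integer of norm $1$, and hence lies in $W_N\rho$. Since $\rho$ has trivial stabilizer, $w\in W_N$. Now put
\[
\Phi=\sum_{w\in W/W_N}\det(w)\sum_{\nu\in(1+N\Ok)\cap V^+}\sigma_3(\nu)E^{w\nu},
\qquad \sigma_3(\nu)=\sum_{\mathfrak a\mid(\nu)}\Nm(\mathfrak a)^3 .
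\]
For $w=1$ the inner sum is a linear combination of rational translates of a Hilbert Eisenstein series of weight $4$ \cite[Section I.6]{vdG}. So $\Phi$ is a modular form. It is anti-invariant under $W$ and supported on $\rho+Q$, and its coefficient at $\rho$ is $1$. Apply Lemma \ref{crit}.
\end{proof}

In the next theorem we allow Borcherds products of arbitrary level. That is, we allow the lift of any weight $0$ form with integral coefficients at exponents $n\le0$, attached to any even lattice in any positive rational rescaling of $V$. This class is stable under $z\mapsto tz$ for $t\in\Q_{>0}$, and it contains the corrections of \cite{KL,KLZ}.

\begin{Thm}\label{24}
If an automorphic correction $\Phi$ of $\Hy(a,b)$ with lattice $M$ is a Borcherds product, then $24\rho\in M$.
\end{Thm}

\begin{proof}
Let $L=U\oplus Q^\vee$. A lift does not change when its input is viewed as a form for a sublattice. Any lattice contains a multiple of $L$, so we may assume that $\Phi$ is the lift of some $f\in A_0(L(R))$ with $R$ a positive integer. We write the class of $(ke_1+k'e_2+\lambda)/R$ in the discriminant group as $(k,k',\lambda)$, where $k,k'\in\Z/R$ and $\lambda\in P/RQ^\vee$. For this lattice, \cite[Theorem 13.3]{Bor-98} gives
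\[
\Phi=CE^{\rho_f}\prod_{\lambda\in P,\ (\lambda,\mathcal W)<0}\ \prod_{k\bmod R}\big(1-e(k/R)E^{\lambda/R}\big)^{c(k,\lambda)}.
\]
Here $c(k,\lambda)=c_f((ke_1+\lambda)/R)$, and $\rho_f$ depends only on $\mathcal W$ and the sums $\sum_kf_{(k,0,\lambda)}$.

For $n$ prime to $R$, let $g_n$ be the isometry $(k,k',\lambda)\mapsto(nk,n^{-1}k',\lambda)$. Up to a constant, the product for $g_nf$ is obtained from the product for $f$ by the Galois automorphism $e(1/R)\mapsto e(n/R)$. Since $\Phi$ has rational coefficients, the lift of $g_nf$ is a constant multiple of $\Phi$.

Let $N$ be a sufficiently divisible positive integer, and let $x$ be prime to $N$. Choose $\gamma\in SL_2(\Z)$ with $\gamma\equiv\mathrm{diag}(x,x^{-1})\pmod N$. By the formula in Section \ref{O22}, $\gamma$ preserves $L$ and induces $g_{x^2}$ on the discriminant group of $L(R)$. The lift is equivariant up to constants. So $\Phi$ is an eigenfunction of $\gamma$ under the slash action.

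If $\Phi$ has integral weight, put $\Phi'=\Phi$. Otherwise put
\[
\Phi'=\Phi\cdot\sum_{\mu\in\Ok}E^{N_1\mu^2},
\]
where $N_1$ is a positive integer with $N_1\Ok\subset M$ and $\kappa N_1\in\Z$. This theta series has weight $\frac12$. It is an eigenfunction of every matrix in $SL_2(\Z)$ whose lower left entry is sufficiently divisible. In both cases $\Phi'$ is non-zero, has integral weight, is supported on $\rho+M$, and is an eigenfunction of $\gamma$. The elements of $SL_2(F)$ having $\Phi'$ as an eigenfunction form a group, and the eigenvalue is a character $\chi$ of this group. By the congruence subgroup property for $SL_2(\Ok)$ \cite{Se}, $\chi$ is trivial on a principal congruence subgroup $\Gamma(N_0)$.

Fix $t\in F$ with $(t,M)\subset\Z$, and let $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Then $\chi(n(t))=e(-(\rho,t))$. If $\gamma$ has first column $(A,B)^t$, then
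\[
\gamma\,n(t)\gamma^{-1}=\begin{pmatrix}1-ABt&A^2t\\-B^2t&1+ABt\end{pmatrix}.
\]
For $N$ sufficiently divisible this matrix lies in $n(x^2t)\Gamma(N_0)$. Applying $\chi$, we find that $(x^2-1)(\rho,t)\in\Z$ for all $x$ prime to $N$. The greatest common divisor of these numbers $x^2-1$ divides $24$. Hence $24(\rho,t)\in\Z$ for every such $t$, and so $24\rho\in M$.
\end{proof}

\begin{Cor}
If $\Hy(a,b)$ is corrected by a Borcherds product with lattice $Q$, then $ab-4$ divides $24\gcd(a+2,b+2)$. In particular $a,b\le76$, and if $a=b$ then $a-2$ divides $24$.
\end{Cor}

\begin{proof}
The divisibility follows from Theorem \ref{24} and \eqref{rho}. If $b\le a$, it gives $a\le24+52/b$.
\end{proof}

\begin{Rmk}
In \cite{KL} the lattice $M$ is the inverse different of $\Q(\sqrt p)$. In the coordinates used there, $\rho=\varepsilon_0/(\mathrm{tr}(\varepsilon_0)\sqrt p)$, where $\varepsilon_0$ is the fundamental unit. Its order modulo $M$ is $3$ for $\Hy(11)$ and $8$ for $\Hy(66)$. So $24$ cannot be replaced by a smaller number in Theorem \ref{24}. For the next prime $p=29$, which corresponds to $\Hy(27)$, the order is $5$. Hence no Borcherds product of any level corrects $\Hy(27)$ with that lattice.

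For $a=b$, Theorems \ref{sym}(2) and \ref{24} show that $Q+\Z\rho$ is always possible and that every possible lattice contains $Q+24\Z\rho$. We do not know whether $Q+24\Z\rho$ itself is always possible.
\end{Rmk}

\section{Asymptotics for Root Multiplicities}

In this section we estimate the exponents of our products by the circle method. The special cases in \cite[Section 6]{KL} were treated in a similar way. We write $I_1$ for the modified Bessel function.

\begin{Thm}\label{last}
Suppose that the principal part of $f\in A_0(K)$ consists of $Cq^{-m}\ee_0$, with $C\neq0$, and poles of smaller order. Then there is $\delta>0$ such that, for $\nu\in K'\cap V^+$ with $n=-\frac12(\nu,\nu)\to\infty$,
\[
c_f(\nu)=\frac{2\pi C}{\sqrt{|K'/K|}}\Big(\frac mn\Big)^{1/2}I_1(4\pi\sqrt{mn})\,\big(1+O(e^{-\delta\sqrt n})\big).
\]
\end{Thm}

\begin{proof}
Choose $m'$ with $m/4\le m'<m$ that bounds the orders of the other poles. Let $\tau=x+iy$ with $|x|\le\frac12$ and $y\le\frac14$. We claim that
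\[
f_\gamma(\tau)=C\,|K'/K|^{-1/2}\,e(m/\tau)+O(e^{2\pi m'/y}).
\]
If $\operatorname{Im}(-1/\tau)\ge1$, this follows from the transformation law under $\tau\mapsto-1/\tau$. Otherwise every point of $SL_2(\Z)\tau$ has imaginary part at most $1/(4y)$. Since the Weil representation is unitary, both $f_\gamma(\tau)$ and $e(m/\tau)$ are then $O(e^{2\pi m/(4y)})$. This proves the claim.

Take $\gamma=\nu+K$, multiply by $e(-n\tau)$, and integrate over $|x|\le\frac12$ at height $y=\sqrt{m/n}$. The error term contributes $O(e^{2\pi(1+m'/m)\sqrt{mn}})$. For the main term, complete the segment to the rectangle with vertices $\pm\frac12\pm iy$. The three new sides contribute $O(e^{2\pi\sqrt{mn}})$. By the residue theorem, the clockwise integral of $e(m/\tau-n\tau)$ is $2\pi\sqrt{m/n}\,I_1(4\pi\sqrt{mn})$. Since $I_1(s)\sim e^s/\sqrt{2\pi s}$, the theorem follows.
\end{proof}

By Proposition \ref{clear}, this applies to the corrections in Theorems \ref{main} and \ref{sym}(2), with $C>0$ and $m$ any sufficiently large good prime. So each $\Hy(a,b)$ has infinitely many corrections by Borcherds products. In each of these, $\mathrm{mult}(\nu)>0$ for all $\nu\in M\cap V^+$ outside finitely many $W$-orbits.

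For the explicit correction in Theorem \ref{sym}(1), the lattice $K$ is primitive in $II_{25,1}$, and so $C=m=1$. With the real roots normalized to have norm $2$, we obtain
\[
\mathrm{mult}(\nu)\sim\frac{e^{4\pi\sqrt n}}{\sqrt{2(a^2-4)}\;n^{3/4}},\qquad n=-\tfrac12(\nu,\nu)\to\infty .
\]

\begin{thebibliography}{99}

\bibitem{Bor-90} R. E. Borcherds, \emph{The monster Lie algebra}, Adv. Math. \textbf{83} (1990), 30--47.

\bibitem{Bor-92} R. E. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.

\bibitem{Bor-95} R. E. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\R)$ and infinite products}, Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Bor-98} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{Bor-99} R. E. Borcherds, \emph{The Gross-Kohnen-Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233; correction, \textbf{105} (2000), 183--184.

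\bibitem{Br} J. H. Bruinier, \emph{Borcherds products with prescribed divisor}, arXiv:1607.08713.

\bibitem{BB} J. H. Bruinier and M. Bundschuh, \emph{On Borcherds products associated with lattices of prime discriminant}, Ramanujan J. \textbf{7} (2003), 49--61.

\bibitem{BBK} J. H. Bruinier, J. I. Burgos Gil and U. K\"uhn, \emph{Borcherds products and arithmetic intersection theory on Hilbert modular surfaces}, Duke Math. J. \textbf{139} (2007), 1--88.

\bibitem{Ch} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{Co} J. H. Conway, \emph{The automorphism group of the $26$-dimensional even unimodular Lorentzian lattice}, J. Algebra \textbf{80} (1983), 159--163.

\bibitem{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem{vdG} G. van der Geer, \emph{Hilbert Modular Surfaces}, Springer, 1988.

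\bibitem{GN-97} V. A. Gritsenko and V. V. Nikulin, \emph{Siegel automorphic form corrections of some Lorentzian Kac-Moody Lie algebras}, Amer. J. Math. \textbf{119} (1997), 181--224.

\bibitem{GN-98} V. A. Gritsenko and V. V. Nikulin, \emph{Automorphic forms and Lorentzian Kac-Moody algebras. II}, Internat. J. Math. \textbf{9} (1998), 201--275.

\bibitem{GN-02} V. A. Gritsenko and V. V. Nikulin, \emph{On classification of Lorentzian Kac-Moody algebras}, Russian Math. Surveys \textbf{57} (2002), 921--979.

\bibitem{GN-18} V. A. Gritsenko and V. V. Nikulin, \emph{Lorentzian Kac-Moody algebras with Weyl groups of $2$-reflections}, arXiv:1602.08359.

\bibitem{Kac} V. G. Kac, \emph{Infinite-Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KL} H. H. Kim and K.-H. Lee, \emph{Rank $2$ symmetric hyperbolic Kac-Moody algebras and Hilbert modular forms}, J. Algebra \textbf{407} (2014), 81--104; arXiv:1209.1860.

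\bibitem{KLZ} H. H. Kim, K.-H. Lee and Y. Zhang, \emph{Weakly holomorphic modular forms and rank two hyperbolic Kac-Moody algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1309.5095.

\bibitem{LM} J. Lepowsky and R. V. Moody, \emph{Hyperbolic Lie algebras and quasi-regular cusps on Hilbert modular surfaces}, Math. Ann. \textbf{245} (1979), 63--88.

\bibitem{Ma} S. Ma, \emph{Quasi-pullback of Borcherds products}, arXiv:1801.08333.

\bibitem{McG} W. J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. \textbf{326} (2003), 105--122.

\bibitem{Mi} T. Miyake, \emph{Modular Forms}, Springer, 1989.

\bibitem{Ri} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular Functions of One Variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem{Se} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $SL_2$}, Ann. of Math. \textbf{92} (1970), 489--527.

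\end{thebibliography}

\end{document}
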